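\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathsf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The equational theory of normal subgroup lattices]{The equational
theory of \\ the lattices of normal subgroups is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal subgroups of a group form a lattice under intersection and
product. The quasiequational theory of these lattices has been known to be
undecidable since the 1970s. In the same years the equational theory was
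shown to be decidable for abelian groups, but arbitrary groups satisfy
strictly fewer equations.

We prove that the equational theory of the lattices of normal subgroups of
arbitrary groups is decidable. To this end we show that an inclusion
$t\leq s$ between lattice terms that fails for the normal subgroups of some
group already fails for those of a finite $p$-group.

The proof adapts to groups the tableau method used by Santocanale for
relational lattices. Its main step is the construction of a non-expanding
map, fixing the tableau, from a free nilpotent group back to a free group.
\end{abstract}

\maketitle

\section{Introduction}

Two normal subgroups of a group $G$ can be combined by taking their
intersection or their product. These are the meet and the join of a lattice,
which we denote by $\NS(G)$. The lattices $\NS(G)$ satisfy Dedekind's modular
law, and also the stronger Arguesian law found by J\'onsson
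\cite{Jonsson53,Jonsson54}. No finite set of equations axiomatizes their
equational theory \cite{Freese94}; see \cite{Herrmann25} for a recent
discussion of related classes. We are concerned with the question whether an
algorithm can recognize the equations that hold in all of them.

Most results on neighbouring theories are negative. By the work of Hutchinson
\cite{Hutchinson} and Lipshitz \cite{Lipshitz}, the quasiequational theory of
the lattices $\NS(G)$ is undecidable. Freese \cite{Freese80} proved that the
equational theory of modular lattices is undecidable, and Herrmann
\cite{Herrmann83} showed that four variables suffice for this. Neither the
variety of modular lattices nor that of Arguesian lattices is generated by
its finite members \cite{Freese79,Herrmann84}.

The closest positive results are due to Herrmann and Huhn \cite{HH} and to
Hutchinson and Cz\'edli \cite{HC}. They decide the equations of the subgroup
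lattices of \emph{abelian} groups, and of various classes of submodule
lattices, by means of linear algebra. This does not settle the general case:
P\'alfy and Szab\'o \cite{PS} found an equation that holds for abelian groups
and fails in $\NS(G)$ for a finite $2$-group $G$. As far as we know, both the
decision problem for arbitrary groups and the question whether finite groups
suffice to test an equation have remained open.

We answer both questions. Theorem~\ref{thm:main} states that \emph{if an
inclusion $t\leq s$ fails in $\NS(G)$ for some group $G$, then it fails in
$\NS(P)$ for some prime $p$ and some finite $p$-group $P$}. Hence the variety
generated by the lattices $\NS(G)$, known as the congruence variety of groups,
is generated by its finite members. Decidability follows
(Corollary~\ref{cor:dec}). Thus the border of decidability does not run between
abelian and nonabelian groups. Moreover, neither infinite groups nor
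nonabelian simple groups refute any equation beyond those refuted by finite
$p$-groups.

Our plan comes from Santocanale's proof that the equational theory of
relational lattices is decidable \cite{San}. That proof views the underlying
set of a countermodel as an ultrametric space over a powerset algebra.
Membership in the left side $t$ is recorded by a finite tableau. Non-membership
in the right side $s$ is inherited by smaller spaces, by monotonicity. It then
suffices to find a small space of the right kind between the tableau and the
countermodel, and in \cite{San} this is the closure of the tableau under
glueing.

In our setting the tableau generates a free group $F$, so no proper subgroup
can serve as the small space. We use a nilpotent quotient of $F$ instead, and we
map it \emph{back} to $F$ by a non-expanding function that is not a
homomorphism. Let us give an example. For $t=z_1\wedge(z_2\vee z_3)$ the tableau
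is a triangle $\{1,e,x\}$, the group $F$ is free on $e$ and $x$, and the three
variables stand for the normal closures of $e$, $x$ and $ex^{-1}$. The function
\[
  \Z^2\longrightarrow F,\qquad (m,n)\longmapsto e^mx^n,
\]
fixes the tableau and preserves congruence modulo each of the three subgroups.
It follows that, for this $t$, every inclusion $t\leq s$ can be tested in $\Z^2$.

For general $t$ we construct such a function by modifying the identity of $F$
on the edges of a Cayley graph, treating one subset of the variables at a time.
Fox's calculus describes the effect of these modifications, and the Artin--Rees
property of nilpotent group rings allows us to combine them. The resulting
Theorem~\ref{thm:back} is similar in spirit to Curtis's convergence theorem for
the lower central series of free simplicial groups \cite{Curtis}, although no
homotopy theory is used here.

Section~\ref{sec:notions} collects the facts on groups and group rings that we
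need. Section~\ref{sec:tableaux} introduces tableaux and moves a failure to a
free group. In Section~\ref{sec:periodic} we define periodic maps of this group
and show how to modify them. Section~\ref{sec:operators} studies their action on
the relation module. In Section~\ref{sec:failure} we move the failure to a
nilpotent group and then to a finite $p$-group. Section~\ref{sec:conclusions}
lists some open questions.

\section{Elementary notions on groups and group rings}
\label{sec:notions}

We write $[g,h]=ghg^{-1}h^{-1}$, and $G=\gamma_1G\supseteq\gamma_2G\supseteq\cdots$
for the lower central series. The three subgroups lemma says that
$[H_1,[H_2,H_3]]\subseteq[[H_1,H_2],H_3]\,[H_2,[H_1,H_3]]$ for normal subgroups
$H_1,H_2,H_3$. The augmentation ideal of the group ring $\Z G$ is denoted by $I(G)$.
Modules are left modules unless stated otherwise.

\subsection{Nilpotent groups}

The following facts are classical, see \cite{Hall}. A finitely generated
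nilpotent group is residually finite, and its subgroups are finitely generated.
Free nilpotent groups are torsion-free. A finitely generated torsion-free
nilpotent group $U$ has elements $u_1,\dots,u_r$ such that
\begin{itemize}
\item each $u\in U$ can be written uniquely as $u_1^{a_1(u)}\cdots u_r^{a_r(u)}$
with $a_j(u)\in\Z$;
\item $a_j(gu)-a_j(u)$ is a polynomial with rational coefficients in
$a_1(g),\dots,a_j(g)$ and $a_1(u),\dots,a_{j-1}(u)$.
\end{itemize}
We need a consequence that belongs to the Jennings--Hall theory of such groups.

\begin{lemma}\label{lem:hall}
Let $U$ be finitely generated, torsion-free and nilpotent. For each $m\geq1$
there are $m'$ and an additive subgroup $J$ of $\Z U$ such that
$I(U)^{m'}\subseteq J\subseteq I(U)^m$ and $\Z U/J$ is free abelian.
\end{lemma}

\begin{proof}
For each tuple $n=(n_1,\dots,n_r)$ of natural numbers with sum less than $m$, let
$f_n(u)=\prod_j\binom{a_j(u)}{n_j}$. Extend these finitely many functions to
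additive maps $\Z U\to\Z$, and let $J$ be their common kernel. Then $\Z U/J$ is
free abelian. The binomial formula gives
\[
  u\equiv\sum_n f_n(u)\,(u_1-1)^{n_1}\cdots(u_r-1)^{n_r}\pmod{I(U)^m},
\]
so $J\subseteq I(U)^m$.

Give positive weights to $a_1,\dots,a_r$ in turn, so that the weight of $a_j$
exceeds the weighted degree of $a_j(gu)-a_j(u)$ in the coordinates of $u$. For each
$g$, the operator sending $f$ to $u\mapsto f(gu)-f(u)$ then lowers the weighted
degree of polynomials in the coordinates, and it kills constants. Hence a
polynomial of weighted degree less than $m'$ vanishes on $I(U)^{m'}$. For large $m'$
this applies to every $f_n$.
\end{proof}

\subsection{Open submodules}

Let $Q$ be a finitely generated nilpotent group and let $A=\Z Q$. The
\emph{relative augmentation ideal} of a normal subgroup $U$ is the kernel
$\fa=I(U)A=AI(U)$ of $A\to\Z[Q/U]$. Note that $\fa^nM=I(U)^nM$ for each $A$-module
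$M$. Choosing generators of $U$ along the upper central series of $Q$, we see that
$\fa$ is generated by a finite sequence of elements, each central modulo the
preceding ones. The Artin--Rees property of such polycentral ideals gives the
following statement.

\begin{theorem}[see {\cite[Chapters 10 and 11]{Passman}}]\label{thm:AR}
The ring $A$ is left and right Noetherian. If $\fa$ is a relative augmentation
ideal and $M'$ is a submodule of a finitely generated $A$-module $M$, then
$M'\cap\fa^nM\subseteq\fa M'$ for some $n$. The same holds for right modules.
\end{theorem}

\begin{definition}
Let $\cA$ be a finite nonempty family of relative augmentation ideals. A
submodule of a finitely generated module $M$ is \emph{$\cA$-open} in $M$ if it
contains $\fb M$ for some finite product $\fb$ of members of $\cA$, repetitions
being allowed.
\end{definition}

Finite intersections, finite direct sums and inverse images of $\cA$-open
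submodules are $\cA$-open. In particular, $\bigcap_{\fa\in\cA}\fa^nM$ is $\cA$-open
in $M$.

\begin{lemma}\label{lem:open}
Let $M''\subseteq M'\subseteq M$ be finitely generated modules, with $M''$ being
$\cA$-open in $M'$. Then $M'\cap\bigcap_{\fa\in\cA}\fa^nM\subseteq M''$ for all
large $n$. The same holds for right modules.
\end{lemma}

\begin{proof}
We may suppose that $M''=\fb M'$, and we use induction on the number of factors of
$\fb$. The case of no factors is trivial. If the claim holds for $\fb M'$ and
$\fa\in\cA$, then it holds for $\fa\fb M'$, since
$\fb M'\cap\fa^nM\subseteq\fa\fb M'$ for large $n$ by Theorem~\ref{thm:AR}.
\end{proof}

\subsection{Relation modules}

Let $F$ be a free group with a finite basis and let $R$ be a normal subgroup. Let
$C$ be the free $\Z[F/R]$-module on symbols $dx$, one for each basis element $x$.
The \emph{Fox derivative} \cite{Fox} is the unique extension of $x\mapsto dx$ to a
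function $d:F\to C$ such that $d(vw)=dv+v\,dw$. Let $\partial:C\to\Z[F/R]$ be the
module map with $\partial(dx)=x-1$.

\begin{theorem}[see {\cite[Section II.5]{Brown}}]\label{thm:magnus}
The restriction of $d$ to $R$ is a homomorphism with kernel $[R,R]$ and image
$\ker\partial$.
\end{theorem}

This image is the \emph{relation module}. For $g\in F$ and $u\in R$ we have
\begin{equation}\label{eq:comm}
  d(gug^{-1})=g\,du,\qquad d[g,u]=(g-1)\,du .
\end{equation}

\section{Failures from arbitrary to free groups}
\label{sec:tableaux}

Lattice terms are built with $\wedge$ and $\vee$ from variables $z_1,\dots,z_k$. We
put $[k]=\{1,\dots,k\}$. An equation amounts to two inclusions, so we only consider
inclusions $t\leq s$.

\begin{definition}
A \emph{space} is a set with equivalence relations $\equiv_i$, $i\in[k]$. A
\emph{morphism} of spaces is a function preserving each $\equiv_i$.
\end{definition}

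With the distance $\delta(a,b)=\{i\mid a\not\equiv_i b\}$, these are the ultrametric
spaces over the powerset of $[k]$ and the morphisms used in \cite{San}, except that
we allow distinct points at distance $\emptyset$.

A \emph{valued group} is a group $G$ with a list $G_1,\dots,G_k$ of normal
subgroups. It is a space, $\equiv_i$ being congruence modulo $G_i$. We write $t^G$
for the value of $t$ in $\NS(G)$ under $z_i\mapsto G_i$. A quotient of $G$ is valued
by the images of the $G_i$. The word ``morphism'' always refers to spaces, so a
morphism between valued groups need not be a homomorphism.

\begin{lemma}\label{lem:mono}
Let $f:G\to H$ be a morphism between valued groups and let $s$ be a term. If
$a\equiv b\pmod{s^G}$, then $f(a)\equiv f(b)\pmod{s^H}$.
\end{lemma}

\begin{proof}
We use induction on $s$. Variables and meets are immediate. If $s=s_1\vee s_2$, there
is $g\in G$ congruent to $a$ modulo $s_1^G$ and to $b$ modulo $s_2^G$. Then $f(g)$
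links $f(a)$ and $f(b)$ in the same way.
\end{proof}

The tableau of a term is given by the graph familiar from the theory of Mal'cev
conditions \cite{Wille,Pixley}.

\begin{definition}
We associate with each term a finite connected graph, with edges labelled in $[k]$
and with two distinct terminals. For $z_i$ it is one edge labelled $i$. For
$t_1\wedge t_2$ and $t_1\vee t_2$ it is, respectively, the parallel and the series
composition of the graphs of $t_1$ and $t_2$. The \emph{tableau} $T(t)$ is the space
of vertices of the graph of $t$, where $\equiv_i$ is generated by the edges labelled
$i$. Its terminals are called $1$ and $e$.
\end{definition}

Induction on $t$, with the same description of joins as above, gives:

\begin{lemma}\label{lem:tableau}
In a valued group $G$, we have $a\equiv b\pmod{t^G}$ if and only if some morphism
$T(t)\to G$ sends $1$ to $a$ and $e$ to $b$.
\end{lemma}

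For the rest of the paper we fix $t$ and put $X=T(t)$. Let $F$ be the free group on
$X\setminus\{1\}$, the vertex $1$ being identified with its unit. We value $F$ by the
subgroups
\[
  N_i=\text{the normal closure of }\{xy^{-1}\mid x,y\in X,\ x\equiv_i y\}.
\]
The inclusion $X\to F$ is a morphism, so $e\in t^F$.

\begin{proposition}\label{prop:free}
The inclusion $t\leq s$ holds in all the lattices $\NS(G)$ if and only if $e\in s^F$.
\end{proposition}

\begin{proof}
The condition is necessary because $e\in t^F$. Suppose that it holds, and let
$a\in t^G$ for a valued group $G$. By Lemma~\ref{lem:tableau}, some morphism $X\to G$
sends $1$ to $1$ and $e$ to $a$. It extends to a homomorphism $F\to G$, which sends
each $N_i$ into $G_i$ and is therefore a morphism. Lemma~\ref{lem:mono} gives
$a\in s^G$.
\end{proof}

\section{Periodic maps from edge functions}
\label{sec:periodic}

For $S\subseteq[k]$, let $\equiv_S$ be the equivalence relation on $X$ generated by
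the $\equiv_i$ with $i\in S$, and let
\[
  N_S=\prod_{i\in S}N_i,\qquad K_S=\bigcap_{i\notin S}N_i .
\]
We use $K_S$ only when $S\neq[k]$. The group $F/N_S$ is free on the $\equiv_S$-classes
other than that of $1$. We have $N_\emptyset=1$ and, since the graph of $t$ is
connected, $N_{[k]}=F$. By Lemma~\ref{lem:mono}, every morphism $F\to F$ preserves
congruence modulo $N_S$. When $S$ is fixed, $x^*$ denotes a chosen representative of
the $\equiv_S$-class of $x\in X$, with $1^*=1$.

In this section $R$ is a normal subgroup of $F$ contained in $[F,F]$. We put $Q=F/R$
and $Q_S=F/N_SR$, and a bar denotes the image in $Q_S$.

\subsection{The integral of an edge function}

\begin{definition}
An \emph{$R$-periodic map} is a morphism $\Phi:F\to F$ that fixes $X$ pointwise and
satisfies
\[
  \Phi(uw)=\Phi(u)\Phi(w)\qquad\text{for } u\in R,\ w\in F .
\]
\end{definition}

The identity is $R$-periodic. An $R$-periodic map restricts to a homomorphism on $R$,
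and it is $R'$-periodic for every normal subgroup $R'\subseteq R$. If $\Phi$ and $\Psi$
are $R$-periodic and $\Psi(R)\subseteq R$, then $\Phi\circ\Psi$ is $R$-periodic.

\begin{definition}
Make $Q\times X$ into a space componentwise. An \emph{edge function} is a morphism
$\varphi:Q\times X\to F$ such that $\varphi(q,1)=1$ and $\varphi(1,x)=x$. Its
\emph{integral} is the function $\Phi:F\to F$ determined by
\[
  \Phi(1)=1,\qquad \Phi(wx)=\Phi(w)\,\varphi(wR,x)\quad(w\in F,\ x\in X).
\]
\end{definition}

The integral exists and is unique because the Cayley graph of $F$ is a tree.

\begin{lemma}\label{lem:integral}
The $R$-periodic maps are exactly the integrals of the edge functions.
\end{lemma}

\begin{proof}
Let $\Phi$ be $R$-periodic. Then $\varphi(wR,x)=\Phi(w)^{-1}\Phi(wx)$ is well defined.
It is a morphism, since elements of $Q$ related by $\equiv_i$ have representatives that
are congruent modulo $N_i$. So it is an edge function, and its integral is $\Phi$.

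Conversely, let $\Phi$ be the integral of an edge function $\varphi$. It fixes $X$. For
$u\in R$, the function $w\mapsto\Phi(u)^{-1}\Phi(uw)$ satisfies the defining equations
of $\Phi$, so it equals $\Phi$. Finally, the coset $\varphi(wR,x)N_i$ depends only on
$wN_i$ and on the $\equiv_i$-class of $x$, and it is trivial when $x\equiv_i1$. We can
therefore integrate these cosets over the free group $F/N_i$, obtaining a function
$\Phi_i:F/N_i\to F/N_i$. By uniqueness, $\Phi(w)N_i=\Phi_i(wN_i)$. Hence $\Phi$ is a
morphism.
\end{proof}

\subsection{Change of edge function}

\begin{definition}
Let $S\neq[k]$. An \emph{$S$-patch} is a function $\lambda:Q_S\times X\to K_S$ such that
$\lambda(1,x)=\lambda(\xi,1)=1$ and
\[
  \lambda(\xi,x)\equiv\lambda(\xi,y)\pmod{N_i}
  \qquad\text{whenever } i\in S \text{ and } x\equiv_i y .
\]
\end{definition}

\begin{lemma}\label{lem:patch}
If $\varphi$ is an edge function and $\lambda$ is an $S$-patch, then
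$(q,x)\mapsto\lambda(\bar q,x)\,\varphi(q,x)$ is an edge function.
\end{lemma}

\begin{proof}
The values at $(q,1)$ and $(1,x)$ are unchanged. Let $(q,x)\equiv_i(q',x')$. If $i\in S$,
then $\bar q=\bar q'$, so the two values of $\lambda$ are congruent modulo $N_i$. If
$i\notin S$, then both values lie in $N_i$.
\end{proof}

\begin{proposition}\label{prop:flatten}
Let $S\neq[k]$ and let $\Phi$ be an $R$-periodic map with $\Phi(R)\subseteq K_SN_S$.
There is an $R$-periodic map $\Phi'$ such that $\Phi'(R)\subseteq N_S$ and
$\Phi'(w)\equiv\Phi(w)\pmod{K_S}$ for all $w\in F$.
\end{proposition}

\begin{proof}
Since $R\subseteq[F,F]$, distinct $\equiv_S$-classes have distinct images in $Q_S$. So we
can choose representatives $w_\xi\in F$ of the elements $\xi\in Q_S$ in such a way that
$w_{\bar x}=x^*$ for $x\in X$. Put $\rho(\xi)=\Phi(w_\xi)$.

Each $w\in F$ is congruent modulo $N_S$ to $uw_{\bar w}$ for some $u\in R$. Then $\Phi(w)$
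is congruent modulo $N_S$ to $\Phi(u)\rho(\bar w)$, whence
$\Phi(w)\equiv\rho(\bar w)\pmod{K_SN_S}$. Thus the edge function $\varphi$ of $\Phi$
satisfies
\[
  \varphi(q,x)\equiv\rho(\bar q)^{-1}\rho(\bar q\bar x)\pmod{K_SN_S}.
\]
Modulo $N_S$, both sides depend only on $\bar q$ and $x^*$, and they agree when $\bar q=1$
or $x^*=1$. We can therefore choose $\lambda(\xi,x)\in K_S$, depending only on $\xi$ and
$x^*$ and trivial when $\xi=1$ or $x^*=1$, so that
\[
  \lambda(\bar q,x)\,\varphi(q,x)\equiv\rho(\bar q)^{-1}\rho(\bar q\bar x)\pmod{N_S}.
\]
Then $\lambda$ is an $S$-patch. Let $\Phi'$ be the integral of the left side. It agrees
with $\Phi$ modulo $K_S$, and $\Phi'(w)\equiv\rho(\bar w)\pmod{N_S}$. For $w\in R$ we
have $\rho(\bar w)=\rho(1)=1$.
\end{proof}

\section{Operators on the relation module}
\label{sec:operators}

To meet the hypothesis of Proposition~\ref{prop:flatten} we shall need to replace
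$\Phi(R)$ by its commutator subgroup. Replacing $R$ by $[R,R]$ would do this, but it would
destroy the nilpotency of $F/R$. In this section we show that, after composition with a
suitable periodic map, a later term of the lower central series works as well.

Fix $c\geq2$ and let $R=\gamma_cF$. Then $Q$ and the $Q_S$ are finitely generated free
nilpotent groups. Put $A=\Z Q$ and $I=I(Q)$. Let $\fa_S$ be the kernel of $A\to\Z Q_S$,
and write $\fa_i$ for $\fa_{\{i\}}$. Thus
\[
  \fa_S=\sum_{i\in S}\fa_i,\qquad \fa_\emptyset=0,\qquad \fa_{[k]}=I .
\]
Let $d:F\to C$ be the Fox derivative over $A$, and let $M=d(R)\subseteq C$ be the relation
module. It is finitely generated because $A$ is Noetherian.

\begin{definition}
An additive map $P:M\to M$ is \emph{realizable} if there is an $R$-periodic map $\Psi$
such that $\Psi(R)\subseteq R$ and $d\Psi(u)=P(du)$ for all $u\in R$.
\end{definition}

The identity is realizable, and realizable maps are closed under composition. They need
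not be $A$-linear. We are going to find one that vanishes on $I^nM$ for some $n$.

\subsection{One subset of the variables}

In this subsection $S\neq[k]$ is fixed, and \emph{open} means
$\{\fa_i\mid i\notin S\}$-open. We put $\bar A=A/\fa_S=\Z Q_S$ and $\bar C=C/\fa_SC$. An
additive map between $A$-modules is \emph{$S$-linear} if it commutes with the action of
$N_S$. An $S$-linear endomorphism of $M$ preserves each $\fa_S^jM$, and similarly for $C$.

\begin{lemma}\label{lem:split}
Let $E$ be a free $\bar A$-module with a given finite basis. Let $E'$ be a submodule such
that $E/E'$ is free abelian, and let $E''$ be open in $E'$. There is an additive map
$\sigma:E\to E''$ that vanishes on the basis and is the identity on an open submodule of
$E'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}, there is $m\geq1$ with
$E'\cap\bigcap_{i\notin S}\fa_i^mE\subseteq E''$. The image $U_i$ of $N_i$ in $Q_S$ is
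finitely generated, torsion-free and nilpotent, and $E$ is a free $\Z U_i$-module. Applying
Lemma~\ref{lem:hall} in each coordinate, we find $m'$ and additive subgroups $J_i$, for
$i\notin S$, such that $\fa_i^{m'}E\subseteq J_i\subseteq\fa_i^mE$ and $E/J_i$ is free
abelian.

Let $J=E'\cap\bigcap_{i\notin S}J_i$. Then $J\subseteq E''\cap IE$, and $J$ contains an open
submodule of $E'$. The group $E/J$ embeds in a finite product of free abelian groups, so it
is free abelian. Hence there is an additive projection $\sigma_0$ of $E$ onto $J$. Let
$\varepsilon:E\to E$ apply the augmentation to each coordinate. It fixes the basis and
vanishes on $IE$, so $\sigma=\sigma_0\circ(1-\varepsilon)$ is as required.
\end{proof}

\begin{lemma}\label{lem:cycles}
There is an open submodule $M_0$ of $M$ with $M_0\cap\fa_SC\subseteq\fa_SM$.
\end{lemma}

\begin{proof}
Let $N=N_SR$. By Theorem~\ref{thm:magnus}, applied to $N$, the elements of $M\cap\fa_SC$
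are the $du$ with $u\in R\cap[N,N]$. For such a $u$ and for $g_1,\dots,g_{2c}\in F$, the
three subgroups lemma gives
\[
  [g_1,[g_2,\dots,[g_{2c},u]\dots]]\in
  \prod_{\substack{a,b\geq1\\ a+b=2c+2}}[N\cap\gamma_aF,\,N\cap\gamma_bF]
  \subseteq[N,R].
\]
Since $d[N,R]\subseteq\fa_SM$, formula \eqref{eq:comm} yields
$I^{2c}(M\cap\fa_SC)\subseteq\fa_SM$. So $\fa_SM$ is open in $M\cap\fa_SC$, and
Lemma~\ref{lem:open} applies.
\end{proof}

\begin{proposition}\label{prop:local}
For each open submodule $M_1$ of $M$ there are a realizable $S$-linear map $P$ and an open
submodule $M_2$ of $M$ such that
\[
  (P-1)(M)\subseteq M_1,\qquad P(M_2)\subseteq\fa_SM .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cycles}, we may shrink $M_1$ so that $M_1\cap\fa_SC\subseteq\fa_SM$.
Choose $\fb=\fa_{i_1}\cdots\fa_{i_m}$ such that $\{i_1,\dots,i_m\}=[k]\setminus S$ and
$\fb M\subseteq M_1$. We shall obtain $P$ by applying an $S$-patch to the identity of $F$.

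For $x\in X$ let $y_x=x(x^*)^{-1}\in N_S$. In $\bar C$ we have $dy_x=dx-dx^*$. Therefore
\[
  \bar C=E\oplus\bigoplus_{x\neq x^*}\bar A\,dy_x ,
\]
where $E$ is the free $\bar A$-module on the $dx^*$ with $x^*\neq1$. Let $E'$ be the kernel
of $\partial:E\to\bar A$. Since $\partial(dy_x)=0$ in $\bar A$, the image of $M$ in $\bar C$
is contained in
\[
  Z=E'\oplus\bigoplus_{x\neq x^*}\bar A\,dy_x .
\]
The patch will have two factors, one for each kind of summand.

\smallskip\noindent\emph{The summands $\bar A\,dy_x$.}
Every $\alpha\in\fb I^c$ is a finite sum of elements
\[
  \pm h(g_1-1)\cdots(g_{m+c}-1),\qquad
  h,g_j\in F,\quad g_j\in N_{i_j}\text{ for }j\leq m .
\]
Fix such an expression for each $\alpha$, the empty one for $\alpha=0$. Let $W_\alpha(y)$ be
the product, in a fixed order, of the corresponding elements
\[
  h\,[g_1,[g_2,\dots,[g_{m+c},y]\dots]]^{\pm1}\,h^{-1}.
\]
This is a group word in $y$ with constants, and $W_\alpha(1)=1$. For $y\in N_S$ we have
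\begin{equation}\label{eq:W}
  W_\alpha(y)\in R\cap K_S,\qquad dW_\alpha(y)\in\fb M,\qquad
  dW_\alpha(y)=\alpha\,dy\ \text{ in }\bar C .
\end{equation}
Indeed, the $c$ innermost brackets produce an element of $R$, and the $m$ outer brackets
involve each $N_i$ with $i\notin S$. This gives the first statement and, by \eqref{eq:comm},
the second. The third follows from \eqref{eq:comm} for the normal subgroup $N_SR$.

The ideal $\fb I^c$ is open in $A$. By Lemma~\ref{lem:split}, there is an additive map $\tau$
from $\bar A$ to the image of $\fb I^c$ in $\bar A$ such that $\tau(1)=0$ and $\tau$ is the
identity on an open submodule of $\bar A$. For $\xi\in Q_S$, choose $\alpha_\xi\in\fb I^c$
with image $-\xi^{-1}\tau(\xi)$, taking $\alpha_1=0$.

\smallskip\noindent\emph{The summand $E'$.}
The group $E/E'$ embeds in $\bar A$, so it is free abelian. Lemma~\ref{lem:split} gives an
additive map $\sigma:E\to\fb E'$ that vanishes on each $dx^*$ and is the identity on an open
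submodule of $E'$.

The subgroup $F^*$ generated by the $x^*$ maps isomorphically onto $F/N_S$, so the kernel of
$F^*\to Q_S$ is $\gamma_cF^*\subseteq R$. By Theorem~\ref{thm:magnus}, applied to $F^*$, the
module $E'$ is contained in the image of $M$. Hence $\fb E'$ is contained in the image of
$\fb M$. Moreover, by \eqref{eq:comm}, each element of $\fb M$ equals $db$ for some
$b\in R\cap K_S$: take for $b$ a product of conjugates of commutators
$[g_1,\dots,[g_m,u]\dots]^{\pm1}$ with $g_j\in N_{i_j}$ and $u\in R$. We can therefore choose
$b(\xi,x^*)\in R\cap K_S$ such that
\[
  db(\xi,x^*)\in\fb M,\qquad
  db(\xi,x^*)=-\xi^{-1}\sigma(\xi\,dx^*)\ \text{ in }\bar C ,
\]
taking $b(\xi,x^*)=1$ when $\xi=1$ or $x^*=1$.

\smallskip\noindent\emph{The operator.}
Put
\[
  \lambda(\xi,x)=W_{\alpha_\xi}(y_x)\;b(\xi,x^*)\ \in R\cap K_S .
\]
This element is trivial when $\xi=1$ or $x=1$. If $i\in S$ and $x\equiv_i x'$, then $x$ and $x'$
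have the same representative and $y_x\equiv y_{x'}\pmod{N_i}$. So $\lambda$ is an $S$-patch.
By Lemmas~\ref{lem:integral} and~\ref{lem:patch}, the integral $\Psi$ of
$(q,x)\mapsto\lambda(\bar q,x)\,x$ is $R$-periodic. Since $\lambda$ takes values in $R$, we have
$\Psi(w)\equiv w\pmod R$ for all $w$.

Define an additive map $\Lambda:C\to\fb M$ by
\[
  \Lambda(q\,dx)=q\,d\lambda(\bar q,x)\qquad(q\in Q,\ x\in X\setminus\{1\}).
\]
It is $S$-linear, because multiplying $q$ by an element of $N_S$ does not change $\bar q$. From
$d\Psi(wx)=d\Psi(w)+w\,d\lambda(\bar w,x)+w\,dx$ we obtain $d\Psi(w)=(1+\Lambda)(dw)$ for all
$w\in F$. Thus the restriction $P$ of $1+\Lambda$ to $M$ is realizable and $S$-linear, and
$(P-1)(M)\subseteq M_1$.

The map $\bar\Lambda$ induced on $\bar C$ satisfies
\[
  \bar\Lambda(\xi\,dx)=-\tau(\xi)\,dy_x-\sigma(\xi\,dx^*),
\]
by \eqref{eq:W} and the choice of $b$. So it acts as $-\sigma$ on $E$, and as $-\tau$ on each
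summand $\bar A\,dy_x$. Consequently $1+\bar\Lambda$ vanishes on an open submodule of $Z$. Let
$M_2$ be the intersection of $M_1$ with the inverse image of this submodule under $M\to Z$. Then
$M_2$ is open in $M$, and $P(M_2)\subseteq M_1\cap\fa_SC\subseteq\fa_SM$.
\end{proof}

\begin{proposition}\label{prop:power}
For each $j\geq1$ and each open submodule $M_1$ of $M$ there are a realizable $S$-linear map $P$
and an open submodule $M_2$ of $M$ such that
\[
  (P-1)(M)\subseteq M_1,\qquad P(M_2)\subseteq\fa_S^jM .
\]
\end{proposition}

\begin{proof}
The case $j=1$ is Proposition~\ref{prop:local}. Assume the statement for $j$. Given $M_1$, let
$P'$ and $M_2'$ be provided by Proposition~\ref{prop:local}, and let $\fb$ be a product of ideals
$\fa_i$, $i\notin S$, such that $\fb M\subseteq M_2'$.

By Lemma~\ref{lem:open} for right modules,
$\fa_S^j\cap\bigcap_{i\notin S}\fa_i^n\subseteq\fa_S^j\fb$ for some $n$. With
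$\fb'=\prod_{i\notin S}\fa_i^n$, this gives $\fb'\fa_S^j\subseteq\fa_S^j\fb$. Hence
$\fa_S^jM_2'$ is open in $\fa_S^jM$. By Lemma~\ref{lem:open} again, there is an open submodule
$M_1'\subseteq M_1$ of $M$ such that
\[
  M_1'\cap\fa_S^jM\subseteq\fa_S^jM_2' .
\]
The induction hypothesis, applied to $M_1'$, gives $P''$ and $M_2$, and we may suppose that
$M_2\subseteq M_1'$. Then $P''(M_2)\subseteq M_1'\cap\fa_S^jM\subseteq\fa_S^jM_2'$. Since $P'$ is
$S$-linear, it maps $\fa_S^jM_2'$ into $\fa_S^{j+1}M$. So $P=P'P''$ maps $M_2$ into
$\fa_S^{j+1}M$, and $P-1=(P'-1)P''+(P''-1)$ takes values in $M_1$.
\end{proof}

\subsection{All the subsets}

List the subsets of $[k]$ by non-increasing cardinality:
\[
  S_0=[k],\ S_1,\ \dots,\ S_{2^k-1}=\emptyset .
\]
We shall use two properties of this list:
\begin{enumerate}
\item[(a)] if $i\notin S_l$, then $S_l\cup\{i\}$ occurs before $S_l$;
\item[(b)] if $h<l$, then $S_h$ contains some $i\notin S_l$.
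\end{enumerate}

\begin{proposition}\label{prop:global}
Some realizable map vanishes on $I^nM$, for some $n$.
\end{proposition}

\begin{proof}
Let $M(l,j)=\bigcap_{h\leq l}\fa_{S_h}^jM$. We claim that, for $l,j\geq1$, there are $j'$ and a
realizable map $P$ such that
\[
  P\bigl(M(l-1,j')\bigr)\subseteq M(l,j).
\]
Since $M(2^k-1,1)=0$ and $M(0,n)=I^nM$, the proposition follows by composing $2^k-1$ such maps.

Let $S=S_l$, and apply Proposition~\ref{prop:power} to $j$ and $M_1=\bigcap_{i\notin S}\fa_i^jM$.
We obtain $P$ and $M_2$, with $\fa_{i_1}\cdots\fa_{i_m}M\subseteq M_2$ for some indices outside $S$.
Let $M_3=M_2+\fa_S^jM$. Since $P$ is $S$-linear, $P(M_3)\subseteq\fa_S^jM$.

The powers of $\fa_S$ define a filtration of $M/M_3$ of length $j$. Each of its factors is killed by
$\fa_S$ and by $\fa_{i_1}\cdots\fa_{i_m}$, hence by $\fa_{S\cup\{i_1\}}\cdots\fa_{S\cup\{i_m\}}$.
By (a), the submodule $M_3$ is therefore $\{\fa_{S_h}\mid h<l\}$-open in $M$. Lemma~\ref{lem:open}
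gives $j'\geq j$ with $M(l-1,j')\subseteq M_3$.

Let $z\in M(l-1,j')$. Then $P(z)\in\fa_S^jM$. Moreover $P(z)-z\in M_1$, and $M_1\subseteq M(l-1,j)$
by (b). So $P(z)\in M(l,j)$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:derived}
Let $\Phi$ be a $\gamma_cF$-periodic map, with $c\geq2$, and let $H$ be a subgroup of $F$ containing
$\Phi(\gamma_cF)$. There are $c'\geq c$ and a $\gamma_{c'}F$-periodic map $\Phi'$ such that
$\Phi'(\gamma_{c'}F)\subseteq[H,H]$.
\end{corollary}

\begin{proof}
Let $\Psi$ realize the map of Proposition~\ref{prop:global}, and let $c'=c+n$. By \eqref{eq:comm} we
have $d(\gamma_{c'}F)\subseteq I^nM$. Thus $\Psi(\gamma_{c'}F)\subseteq[R,R]$, by
Theorem~\ref{thm:magnus}. The map $\Phi'=\Phi\circ\Psi$ is $R$-periodic, hence
$\gamma_{c'}F$-periodic. Since $\Phi$ is a homomorphism on $R$, it sends $[R,R]$ into $[H,H]$.
\end{proof}

\section{Preservation of the failure in a finite $p$-group}
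\label{sec:failure}

\subsection{From the free group to a nilpotent group}

\begin{theorem}\label{thm:back}
For some $c\geq2$ there is a morphism $r:F/\gamma_cF\to F$ that sends the coset of each $x\in X$
to $x$.
\end{theorem}

\begin{proof}
We show by induction on $l$ that there are $c\geq2$ and a $\gamma_cF$-periodic map $\Phi$ such that
\[
  \Phi(\gamma_cF)\subseteq\bigcap_{h\leq l}N_{S_h}.
\]
For $l=0$ we take the identity, since $N_{[k]}=F$.

Let $l\geq1$, put $S=S_l$ and $H=\bigcap_{h<l}N_{S_h}$, and suppose that $\Phi(\gamma_cF)\subseteq H$.
After $k$ applications of Corollary~\ref{cor:derived}, which change $c$ and $\Phi$, the subgroup
$\Phi(\gamma_cF)$ lies in the $k$-th derived subgroup of $H$, and hence in $\gamma_kH$. Let
$i_1,\dots,i_m$ be the distinct indices outside $S$, so that $1\leq m\leq k$. By (a), we have
$H\subseteq N_{i_j}N_S$ for each $j$. Computing modulo $N_S$, we get
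\[
  \gamma_kH\subseteq[N_{i_1},[N_{i_2},\dots,N_{i_m}]\dots]\,N_S\subseteq K_SN_S .
\]
Proposition~\ref{prop:flatten} now gives a $\gamma_cF$-periodic map $\Phi'$ that sends $\gamma_cF$
into $N_S$ and agrees with $\Phi$ modulo $K_S$. By (b), $K_S\subseteq H$. Therefore
$\Phi'(\gamma_cF)\subseteq H\cap N_S$, and the induction is complete.

The last subset in the list is empty, so we end with $\Phi(\gamma_cF)=1$. By periodicity, $\Phi$ is
constant on the cosets of $\gamma_cF$, and it induces a function $r$ on the quotient with the required
values on $X$. Two cosets related by $\equiv_i$ have representatives that are congruent modulo $N_i$, so
$r$ is a morphism.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $c$ be as in Theorem~\ref{thm:back} and let $Q=F/\gamma_cF$. If $t\leq s$ fails in some lattice
$\NS(G)$, then the image of $e$ belongs to $t^Q\setminus s^Q$.
\end{proposition}

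\begin{proof}
The image of $e$ lies in $t^Q$ by Lemma~\ref{lem:tableau}. If it were in $s^Q$, then
Lemma~\ref{lem:mono}, applied to $r$, would give $e\in s^F$. This contradicts
Proposition~\ref{prop:free}.
\end{proof}

Observe that the group $Q$ depends on $t$ and $k$, but not on $s$.

\subsection{From a nilpotent group to a finite group}

The remaining step is a familiar property of the profinite topology of polycyclic groups, compare
\cite{RSZ}. For normal subgroups it has a short proof. Let $G$ be a finitely generated nilpotent valued
group. For a normal subgroup $L$, let $s_L$ be the value of the term $s$ in $\NS(G)$ under
$z_i\mapsto G_iL$. Thus $s^{G/L}=s_L/L$, and $s_L$ is monotone in $L$.

\begin{lemma}\label{lem:finite}
For each term $s$ and each normal subgroup $L$ of finite index in $G$, there is a normal subgroup $L'$
of finite index such that $s_{L'}\subseteq s^GL$.
\end{lemma}

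\begin{proof}
We use induction on $s$. For a variable take $L'=L$. For a join, intersect the subgroups obtained for the
two arguments.

Let $s=s_1\wedge s_2$ and put $H_j=s_j^G$. The normal subgroup $D=(H_1\cap L)(H_2\cap L)$ has finite index
in $H_1H_2$. Since $G/D$ is residually finite, there is a normal subgroup $L''\subseteq L$ of finite index
in $G$ with $L''\cap H_1H_2\subseteq D$. We claim that
\[
  H_1L''\cap H_2L''\subseteq(H_1\cap H_2)L .
\]
Let $w$ be congruent modulo $L''$ both to $h_1\in H_1$ and to $h_2\in H_2$. Then $h_1^{-1}h_2=d_1d_2$ with
$d_j\in H_j\cap L$. The element $h_1d_1=h_2d_2^{-1}$ lies in $H_1\cap H_2$ and is congruent to $w$ modulo
$L$. This proves the claim. To conclude, apply the induction hypothesis to $s_1$ and $s_2$ with $L''$ in
place of $L$, and intersect the two resulting subgroups.
\end{proof}

We are ready to prove the results announced in the introduction.

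\begin{theorem}\label{thm:main}
If an inclusion $t\leq s$ fails in $\NS(G)$ for some group $G$, then it fails in $\NS(P)$ for some prime
$p$ and some finite $p$-group $P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nilpotent}, there are a finitely generated nilpotent valued group $Q$ and an
element $a\in t^Q\setminus s^Q$. Since $Q/s^Q$ is residually finite, $a\notin s^QL$ for some normal
subgroup $L$ of finite index. Let $L'$ be given by Lemma~\ref{lem:finite}. Then
$a\in t_{L'}\setminus s_{L'}$, so the inclusion fails in $\NS(Q/L')$.

The finite nilpotent group $Q/L'$ is the direct product of its Sylow subgroups. Their orders are coprime,
so $\NS(Q/L')$ is the direct product of their lattices of normal subgroups. The inclusion fails in one of
the factors.
\end{proof}

\begin{corollary}\label{cor:dec}
The equational theory of the lattices of normal subgroups of groups is decidable.
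\end{corollary}

\begin{proof}
Given $t$ and $s$, construct the tableau $X$ and the valued group $F$. Each $N_i$ is the normal closure of
a given finite set, so its elements can be effectively enumerated. This property passes to intersections
and products, so the elements of $s^F$ can be effectively enumerated.

Run two searches in parallel. The first looks for $e$ in $s^F$. The second runs through the finite groups
and their $k$-tuples of normal subgroups, looking for a failure of $t\leq s$. By
Proposition~\ref{prop:free}, the first search succeeds exactly when the inclusion is valid. By
Theorem~\ref{thm:main}, the second succeeds exactly when it is not.
\end{proof}

\begin{remark}
In algebraic terms, the finitely generated free lattices of the congruence variety of groups are
residually finite and have solvable word problem.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

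We have shown that arbitrary groups and finite groups of prime power order satisfy the same equations in
their lattices of normal subgroups, and that these equations form a recursive set.

The construction of \cite{San} comes with an explicit bound on the size of a countermodel, while ours does
not. The class $c$ in Theorem~\ref{thm:back} results from repeated uses of the Artin--Rees property, whose
constants we have not estimated. An explicit bound on $c$ would be a first step towards determining the
complexity of the theory.

We also do not know whether a single nilpotency class suffices for all terms. The equation of P\'alfy and
Szab\'o shows that abelian groups are not enough. One may further ask which primes are needed to refute a
given inclusion, and whether the equational theory of the lattices $\NS(P)$, with $P$ ranging over the
finite $p$-groups, is decidable for each fixed prime $p$.

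Finally, normal subgroups carry a third natural operation, the commutator. The proof of
Lemma~\ref{lem:mono} does not cover it, and deciding equations in this larger signature seems to require
another method.

\end{document}
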